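\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theor}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hh}{\widehat{h}}

\title[Collisions of polynomial orbits]{Collisions of polynomial orbits at parameters of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye conjectured that, in a one-parameter family of dynamical systems, the parameters where two marked orbits collide have bounded height. For $z^2+t$, they proved it when exactly one of the two starting points is an algebraic integer. The conjecture predicts that there are only finitely many such parameters of any given degree.

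We prove this finiteness for $z^d+t$ and all algebraic starting points, and for the integral parameters of any two families of polynomials with constant leading coefficients and multiplicatively dependent degrees. We also bound the intersections of integral polynomial orbits uniformly in the polynomials, the points and the field of given degree. The bounded height conjecture itself is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a smooth irreducible affine curve over $\Qb$, given as a closed subvariety of an affine space. By a \emph{family of polynomials} of degree $d\geq2$ we mean a polynomial $f\in\Qb[\Lambda][z]$ of degree $d$ whose leading coefficient is a nonzero constant. A \emph{marked point} is a function $a\in\Qb[\Lambda]$. The pair $(f,a)$ is \emph{active} if its canonical height
\[\hh_f(a):=\lim_{n\to\infty}d^{-n}\deg f^n(a)\]
is positive, where $f^n$ is the $n$-th iterate. Each $t\in\Lambda(\Qb)$ gives a polynomial $f_t$ over $\Qb$, with its own canonical height $\hh_{f_t}$. If $h_\Lambda$ is a Weil height of degree one on the projective model of $\Lambda$, a theorem of Call and Silverman \cite[Theorem~4.1]{CS} states that
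\begin{equation}\label{eq:CS}
\hh_{f_t}(a(t))=\big(\hh_f(a)+o(1)\big)h_\Lambda(t)\qquad\text{as }h_\Lambda(t)\to\infty .
\end{equation}

Take two active pairs $(f,a)$ and $(g,b)$. We call $t\in\Lambda(\Qb)$ a \emph{collision parameter} if
\[f_t^m(a(t))=g_t^n(b(t))\]
for some $m,n\geq0$ such that $f^m(a)\neq g^n(b)$ in $\Qb[\Lambda]$. By analogy with a theorem of Amoroso, Masser and Zannier on tori \cite{AMZ}, DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye \cite{DGKNTY} conjectured that, outside special situations, collision parameters have bounded height. Formula \eqref{eq:CS} takes care of the pairs $(m,n)$ for which the ratio of $\hh_f(f^m(a))$ to $\hh_g(g^n(b))$ stays away from $1$. It gives no information when these heights agree, as they do for $f=g=z^d+t$, constant $a,b$ and $m=n$. For this family, \cite{DGKNTY} proves the conjecture when $d$ is a prime power and $a,b$ satisfy a $p$-adic condition, for instance when $d=2$ and exactly one of $a,b$ is an algebraic integer.

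By the Northcott property, the conjecture predicts that collision parameters of bounded degree are finite in number. We establish this prediction in the following cases. Throughout, $S$ is a finite set of prime numbers, and an \emph{$S$-integer} is an algebraic number integral over $\mathbb{Z}[1/p:p\in S]$. A parameter is \emph{$S$-integral} if its coordinates are $S$-integers.

\begin{theor}
Let $(f,a)$ and $(g,b)$ be active pairs over $\Lambda$ such that $\deg f$ and $\deg g$ are multiplicatively dependent, and let $D\geq1$.
\begin{enumerate}
\item For every $S$, there are only finitely many $S$-integral collision parameters of degree at most $D$ over $\Q$.
\item Assume that $\Lambda=\mathbb{A}^1$ and that $f^n(a)$ and $g^n(b)$ are monic polynomials in $t$ for all large $n$. Then there are only finitely many collision parameters of degree at most $D$ over $\Q$.
\end{enumerate}
\end{theor}

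Part (2) applies to $f=g=z^d+t$, for every $d\geq2$ and all $a,b\in\Qb$. It also applies to distinct families, such as $z^2+t$ and $z^2+t+1$ with constant marked points. The theorem falls short of the conjecture: the height bound it yields depends on $D$, and it is ineffective. The assumption on leading coefficients cannot be dropped, since over $\mathbb{G}_m$ the pairs $(tz^2,2)$ and $(z^2,t)$ collide at every $t=2^{2^n}$. Ghioca and Shadgar \cite{GS} recently studied a different collision problem, in which both orbits must reach a prescribed third point. That problem imposes two equations on $t$, whereas ours imposes one.

\medskip

The proof also gives bounds which are uniform over all polynomials of a given degree. A monic polynomial of degree $d$ is \emph{centered} if it has no term of degree $d-1$.

\begin{theorem}\label{tm:uniform}
Given $d\geq2$, $D\geq1$ and $S$, there are integers $N$ and $M$ with the following properties. Let $f,g$ be monic polynomials of degree $d$, and let $a,b$ have infinite orbits under $f,g$ respectively. Assume that $a$, $b$ and the coefficients of $f,g$ are $S$-integers in a number field of degree at most $D$.
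\begin{enumerate}
\item If $f,g$ are centered and $f^m(a)=g^n(b)$ with $m,n\geq N$, then $f=g$ and $f^{m-1}(a)=f^{n-1}(b)$.
\item If $f\neq g$, the two orbits have at most $M$ points in common.
\end{enumerate}
\end{theorem}

The closest earlier results concern fixed maps. Ghioca, Tucker and Zieve \cite{GTZ} proved that two complex polynomials of the same degree $d\geq2$ share an iterate if they have orbits with infinite intersection. Bell, Matsuzawa and Satriano \cite{BMS} proved that, for a fixed endomorphism $f$ of a curve over a fixed number field, any equality $f^n(a)=f^n(b)$ between rational points already holds for a bounded $n$. For integral data, Theorem~\ref{tm:uniform} makes both statements independent of the maps and of the field.

\medskip

The idea of the proof is that iteration makes the height of a point much larger than the height of the map. A late collision therefore gives an integral point on a curve $f^k(x)=g^k(y)$, with $k$ fixed, whose coefficients are negligible compared with the point. The Subspace Theorem forces the component through this point to have degree bounded independently of $k$. The Galois action on the branches at infinity then shows that an iterate of this component is a line (Theorem~\ref{tm:large}).

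Several tools are borrowed. Diophantine theorems were applied to iterated preimages of a fixed curve in \cite{GTZ,Xie,BMS}. The approach to integral points through the Subspace Theorem is due to Corvaja and Zannier \cite{CZ}, and Levin \cite{Levin} developed it for points of bounded degree on a fixed curve. We handle moving coefficients by Steinmetz's device, as Ru and Vojta do in \cite{RV}. The language of Section~\ref{sec:limit} goes back to Robinson and Roquette \cite{RR}.

\section{Heights and their limits}

\subsection{Naive and canonical heights}
We write $h$ for the absolute logarithmic Weil height. The height of a polynomial is the affine height of its vector of coefficients. If $f\in\Qb[z]$ has degree $d\geq2$, its canonical height $\hh_f=\lim d^{-n}h\circ f^n$ satisfies $\hh_f\circ f=d\,\hh_f$ and vanishes exactly at the points with finite orbit \cite{CS}. If $f$ is monic, comparing $\log^+|f(x)|$ with $d\log^+|x|$ at each place gives $|h\circ f-d\,h|\ll_d h(f)+1$. A telescoping sum then gives a constant $C_d$, depending only on $d$, such that
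\begin{equation}\label{eq:comparison}
|\hh_f(x)-h(x)|\leq C_d\,(h(f)+1)\qquad\text{for all }x\in\Qb .
\end{equation}

Let $\E$ be a number field. For each place $v$ of $\E$, we fix an absolute value $|\cdot|_v$ on $\Qb$ which induces $v$ and extends a standard absolute value of $\Q$. We put $n_v=[\E_v:\Q_v]/[\E:\Q]$, and we let $T$ be the set of places of $\E$ above $S\cup\{\infty\}$.

\subsection{Limits along an ultrafilter}\label{sec:limit}
Fix a nonprincipal ultrafilter on $\mathbb{N}$ and a sequence of positive reals $H_i\to\infty$. Limits in $i$, and the words ``almost all $i$'', refer to this ultrafilter.

Let $\Omega$ be the field of sequences $\xi=(\xi_i)$ of algebraic numbers of bounded degree with $h(\xi_i)=O(H_i)$, two sequences being identified if they agree for almost all $i$. We call $\xi$ \emph{slow} if $\lim h(\xi_i)/H_i=0$. The slow elements form a subfield $\kk$ containing $\Qb$. The roots of a monic polynomial $P$ have height at most $h(P)+\log 2$, so $\Omega$ and $\kk$ are algebraically closed. Let $\Omega_\E\subset\Omega$ and $\kk_\E\subset\kk$ be the subfields of sequences with terms in $\E$. Taking minimal polynomials term by term shows that $\kk$ is algebraic over $\kk_\E$. Any sequence $\sigma=(\sigma_i)$ in $\mathrm{Gal}(\Qb/\Q)$ defines an automorphism of $\Omega$ which preserves $\kk$.

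For $v\in T$ and $\xi\in\Omega$, put
\[\ell_v(\xi):=\lim\frac{\log|\xi_i|_v}{H_i},\qquad \ell_v^+:=\max(\ell_v,0).\]
A nonzero algebraic number $\alpha$ satisfies $\big|\log|\alpha|_v\big|\leq[\Q(\alpha):\Q]\,h(\alpha)$. Hence $\ell_v$ is finite on $\Omega^*$ and zero on $\kk^*$. Since $H_i\to\infty$, we have
\[\ell_v(\xi\xi')=\ell_v(\xi)+\ell_v(\xi'),\qquad \ell_v(\xi+\xi')\leq\max\big(\ell_v(\xi),\ell_v(\xi')\big),\]
even when $v$ is archimedean. Thus $-\ell_v$ is a valuation of $\Omega$, trivial on $\kk$.

Suppose that $\mathbb{L}_i$ is an extension of $\E$ of degree $\delta$ for almost all $i$. Choose sequences $\sigma_1,\ldots,\sigma_\delta$ in $\mathrm{Gal}(\Qb/\E)$ whose $i$-th terms restrict to the $\delta$ embeddings of $\mathbb{L}_i$ over $\E$. If $\xi\in\Omega^*$ and each $\xi_i$ is an $S$-integer of $\mathbb{L}_i$, the definition of the height and the product formula give
\begin{align}
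\sum_{v\in T}n_v\sum_{j=1}^\delta\ell_v^+(\sigma_j\xi)&=\delta\,\lim\frac{h(\xi_i)}{H_i},\label{eq:height}\\
\sum_{v\in T}n_v\sum_{j=1}^\delta\ell_v(\sigma_j\xi)&\geq0.\label{eq:product}
\end{align}

\section{The Subspace Theorem with slow coefficients}

We use the theorem of Schmidt and Schlickewei in the following form \cite[Theorem~7.2.2]{BG}. Let $m\geq2$ and $\varepsilon>0$. For each $v\in T$, let $L_{v,1},\ldots,L_{v,m}$ be linearly independent linear forms in $m$ variables over $\E$. Then every $X\in\E^m$ outside a finite union of proper linear subspaces satisfies
\begin{equation}\label{eq:subspace}
\sum_{v\in T}n_v\sum_{j=1}^m\log\frac{|L_{v,j}(X)|_v}{\|X\|_v}\geq-(m+\varepsilon)\,h([X]).
\end{equation}
Here $\|\cdot\|_v$ is the maximum norm, and $h([X])=\sum_v n_v\log\|X\|_v$ is the projective height.

We call $\xi\in\Omega_\E$ \emph{almost integral} if $\lim H_i^{-1}\sum_{v\notin T}n_v\log^+|\xi_i|_v=0$. These elements form a $\kk_\E$-algebra. The next lemma is a version of the moving target theorem of \cite{RV}, and we include its proof.

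\begin{lemma}\label{lm:moving}
Let $W\neq0$ be a finite-dimensional $\kk_\E$-vector space of almost integral elements. For each $v\in T$, let $\mathcal{B}_v$ be a basis of $W$. Then
\[\Sigma:=\sum_{v\in T}n_v\sum_{\xi\in\mathcal{B}_v}\ell_v(\xi)\geq0.\]
\end{lemma}

\begin{proof}
If $W$ is a line, this follows from the product formula. Otherwise, fix a basis $\xi_1,\ldots,\xi_w$ of $W$, with $w\geq2$. Consider the finitely many elements of $\kk_\E$ which occur as coordinates of the bases $\mathcal{B}_v$. Let $U_r$ be the $\E$-span of the monomials of degree at most $r$ in these elements, and put $u_r=\dim_\E U_r$. As $u_r$ is nondecreasing and grows at most polynomially, $\liminf u_{r+1}/u_r=1$.

Choose a basis $(b_s)$ of $U_{r+1}$ whose first $u_r$ terms span $U_r$. Let $X$ be the vector whose $m=wu_{r+1}$ coordinates are the products $b_s\xi_j$. These coordinates are linearly independent over $\E$. So, given finitely many proper subspaces of $\E^m$, the vector $X_i$ avoids them for almost all $i$.

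For each $v$, the elements $b_s\xi$ with $s\leq u_r$ and $\xi\in\mathcal{B}_v$ are linearly independent over $\E$, and they are values at $X$ of linear forms over $\E$. Complete these forms to a basis $(L_{v,j})$ by adding $w(u_{r+1}-u_r)$ coordinate forms. Inequality \eqref{eq:subspace} reads
\[\sum_{v\in T}n_v\sum_j\log|L_{v,j}(X_i)|_v\geq-m\sum_{v\notin T}n_v\log\|X_i\|_v-\varepsilon\,h([X_i]).\]
The coordinates of $X$ are almost integral and $h([X_i])=O(H_i)$. Divide by $H_i$, take the limit, and let $\varepsilon\to0$. Since $\ell_v(b_s)=0$, we get
\[u_r\Sigma+w(u_{r+1}-u_r)\sum_{v\in T}n_v\max_j\ell_v^+(\xi_j)\geq0.\]
We conclude by dividing by $u_r$ and letting $u_{r+1}/u_r$ tend to $1$.
\end{proof}

We apply the lemma to a filtration by powers, in the manner of Corvaja and Zannier. The resulting statement allows arbitrary algebraic relations among the elements involved.

\begin{proposition}\label{prop:key}
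Let $(\eta_v)_{v\in T}$ be nonzero almost integral elements which generate a field of transcendence degree at most $\delta$ over $\kk_\E$. Let $\kappa>0$, and let $(A_v)_{v\in T}$ be nonnegative reals, not all zero, such that
\[\ell_v(\eta_{v'})\leq A_v\quad\text{and}\quad\ell_v(\eta_v)\leq-\kappa A_v\qquad\text{for all }v,v'\in T.\]
Then $\kappa\leq\delta$.
\end{proposition}

\begin{proof}
Let $W_r$ be the $\kk_\E$-span of the monomials of degree at most $r$ in the $\eta_v$, and put $w_r=\dim W_r$. By Hilbert's theorem, $w_r\sim cr^{\delta'}$ with $c>0$ and $0\leq\delta'\leq\delta$. For each $v$, choose a basis $\mathcal{B}_v$ of $W_r$ adapted to the flag
\[W_r\supset\eta_vW_{r-1}\supset\cdots\supset\eta_v^rW_0 .\]
The space $\eta_v^jW_{r-j}$ has dimension $w_{r-j}$, and $\ell_v\leq(r-(\kappa+1)j)A_v$ on it. Therefore
\[\sum_{\xi\in\mathcal{B}_v}\ell_v(\xi)\leq A_v\Big(rw_r-(\kappa+1)\sum_{j=1}^rw_{r-j}\Big).\]
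Lemma~\ref{lm:moving} shows that the bracket is nonnegative. As $\sum_{j=1}^rw_{r-j}\sim rw_r/(\delta'+1)$, this gives $\kappa\leq\delta'$.
\end{proof}

\section{Collisions of large height}

We now show that, when the height of a collision is much larger than the height of the maps, the collision comes from a linear relation at the preceding step.

\begin{theorem}\label{tm:large}
Fix $d\geq2$, $D\geq1$, $S$ and $\lambda\in\Qb^*$. There are $r\geq1$ and $C>0$ with the following property. Let $\K$ be a number field of degree at most $D$, let $f,g\in\K[z]$ be monic of degree $d$, and let $L(z)=\lambda z+c\in\K[z]$. Let $x,y\in\K$ be $S$-integers such that
\[g^{r+1}(y)=L(f^{r+1}(x))\quad\text{and}\quad h(x)+h(y)\geq C\big(h(f)+h(g)+h(c)+1\big).\]
Then $\lambda$ is a root of unity, and there is a polynomial $L'(z)=\lambda'z+c'$, with $\lambda'$ a power of $\lambda$, such that
\[g\circ L'=L\circ f\qquad\text{and}\qquad g^r(y)=L'(f^r(x)).\]
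\end{theorem}

\begin{proof}
Put $e=2D(D+2)$. Among the nonzero algebraic numbers of degree at most $eD$, only finitely many are roots of unity, and the others have height bounded below by a positive constant. We can therefore choose $r$ so that, with $q=d^{r+1}$,
\begin{itemize}
\item[$(*)$] if $\zeta^q=\lambda$ and $[\Q(\zeta):\Q]\leq eD$, then $\zeta^{d^r}$ is a root of unity of order prime to $d$.
\end{itemize}
Let $\E$ be the field generated by all the $q$-th roots of $\lambda$.

Suppose that no constant $C$ works, and take a counterexample $(\K_i,f_i,g_i,L_i,x_i,y_i)$ for $C=i$. We use Section~\ref{sec:limit} with $H_i=h(x_i)+h(y_i)$. This gives $f,g,L\in\kk[z]$ and $x,y\in\Omega$ with $g^{r+1}(y)=L(f^{r+1}(x))$. In particular $y$ is integral over $\kk[x]$. As $x$ and $y$ are not both slow, $x$ is transcendental over $\kk$. So $\mathbf{F}:=\kk(x,y)$ is a function field in one variable.

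Let $\kk_0\subset\kk$ be the field generated over $\E$ by the coefficients of $f,g,L$. By Hensel's lemma,
\[g^{r+1}(Y)-L(f^{r+1}(X))=\prod_{\zeta^q=\lambda}\big(Y-Y_\zeta(X)\big),\qquad Y_\zeta\in\zeta X+\kk_0[[X^{-1}]].\]
The minimal polynomial of $y$ over $\kk(x)$ is thus $\Psi(x,Y)$, where
\[\Psi(X,Y)=\prod_{\zeta\in I}\big(Y-Y_\zeta(X)\big)\in\kk[X,Y]\]
for some nonempty set $I$ of $q$-th roots of $\lambda$. The homogeneous part of highest degree of $\Psi$ is $\prod_{\zeta\in I}(Y-\zeta X)$. The poles of $x$ in $\mathbf{F}$ correspond to the embeddings $(x,y)\mapsto(X,Y_\zeta)$ of $\mathbf{F}$ into $\kk((X^{-1}))$, for $\zeta\in I$. We write $\deg_\zeta$ for the degree in $X$ under this embedding.

\medskip
\noindent\emph{Step 1: we have $\#I\leq e$.}
Assume $\#I>e$, so that no nonzero polynomial over $\kk$ of total degree at most $e$ vanishes at $(x,y)$. For almost all $i$, the field $\mathbb{L}_i=\K_i\E$ has the same degree $\delta\leq D$ over $\E$. Take $\sigma_1,\ldots,\sigma_\delta$ as in Section~\ref{sec:limit}, and put $\mu_{v,j}=\ell_v^+(\sigma_jx)$. By \eqref{eq:height}, these numbers are not all zero.

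The valuation $-\ell_v\circ\sigma_j$ is trivial on $\kk$, which leaves two possibilities.
\begin{itemize}
\item If $\mu_{v,j}=0$, then $\ell_v\circ\sigma_j\leq0$ on $\kk[x,y]$.
\item If $\mu_{v,j}>0$, then $\ell_v\circ\sigma_j=\mu_{v,j}\deg_\zeta$ on $\mathbf{F}$ for some $\zeta\in I$.
\end{itemize}
Let $I_v$ be the set of roots $\zeta$ which arise in the second case for a given $v$. It has at most $D$ elements.

For $\Phi\in\kk_0[X,Y]$ of total degree at most $e$, the inequality
\[\deg_\zeta\Phi(x,y)\leq-(D+1)e\]
amounts to $(D+2)e$ linear conditions over $\kk_0$. Since $D(D+2)e=e^2/2<\binom{e+2}{2}$, some nonzero $\Phi_v$ satisfies it for all $\zeta\in I_v$. Put
\[\eta_v:=\prod_{j=1}^\delta\sigma_j\big(\Phi_v(x,y)\big)\neq0,\qquad A_v:=e\sum_{j=1}^\delta\mu_{v,j}.\]
The $i$-th term of $\eta_v$ is a norm from $\mathbb{L}_i$ to $\E$, so $\eta_v\in\Omega_\E$. It is almost integral, because $x_i,y_i$ are $S$-integers and the coefficients of $\Phi_v$ are slow. All the $\eta_v$ are algebraic over $\kk(\sigma_1x,\ldots,\sigma_\delta x)$, a field of transcendence degree at most $\delta$ over $\kk_\E$. Finally, the two cases above give
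\[\ell_v(\eta_{v'})\leq A_v,\qquad\ell_v(\eta_v)\leq-(D+1)A_v .\]
Proposition~\ref{prop:key} yields $D+1\leq\delta$, a contradiction.

\medskip
\noindent\emph{Step 2: the slopes at infinity.}
Let $\Theta(Z)=\prod_{\zeta\in I}(Z-\zeta)\in\E[Z]$. We claim that $\Theta\in\K_i[Z]$ for almost all $i$. If not, for almost all $i$ we can choose $\tau_i\in\mathrm{Gal}(\Qb/\K_i)$ which moves $\Theta$. The resulting automorphism $\tau$ of $\Omega$ fixes $x$ and $y$ and preserves $\kk$. So it fixes the minimal polynomial $\Psi$, and hence $\Theta$, which is absurd.

By Step 1, each $\zeta\in I$ therefore has degree at most $eD$ over $\Q$. By $(*)$, the number $\zeta^{d^r}$ is a root of unity of order prime to $d$, and its $d$-th power is $\lambda$. There is at most one such root of unity, and it is a power of $\lambda$. Hence $\lambda$ is a root of unity, and $\lambda':=\zeta^{d^r}$ is a power of $\lambda$ which does not depend on $\zeta\in I$.

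\medskip
\noindent\emph{Step 3: the line.}
Put $x'=f^r(x)$, $y'=g^r(y)$ and $c'=y'-\lambda'x'$. Fix $\zeta\in I$. The expansions of $y'$ and $\lambda'x'$ both begin with $\lambda'X^{d^r}$. Hence $g(y')-g(\lambda'x')=c'u$ with $\deg_\zeta u=(d-1)d^r$. On the other hand,
\[g(y')-g(\lambda'x')=L(f(x'))-g(\lambda'x')\]
is a polynomial in $x'$ of degree at most $d-1$, because $\lambda'^d=\lambda$. It follows that $\deg_\zeta c'\leq0$.

The function $c'$ is integral over $\kk[x]$ and is regular at every pole of $x$, so $c'\in\kk$. With $L'(z)=\lambda'z+c'$, we get $y'=L'(x')$ and $g(L'(x'))=L(f(x'))$. As $x'$ is transcendental over $\kk$, this gives $g\circ L'=L\circ f$. These identities hold term by term for almost all $i$, contrary to the choice of the counterexamples.
\end{proof}

\section{Finiteness of collisions}

\subsection{Uniform bounds}
To apply Theorem~\ref{tm:large}, we need orbits to outgrow the height of the map after boundedly many steps. This is the role of the next lemma. Bounds of this kind are due to Ingram \cite{Ingram} and Looper \cite{Looper}. We give the pigeonhole argument because we need uniformity in the field.

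\begin{lemma}\label{lm:lang}
Given $d$, $D$ and $S$, there is $\varepsilon>0$ with the following property. Let $f$ be monic and centered of degree $d$, and let $a$ have infinite orbit. If $a$ and the coefficients of $f$ are $S$-integers in a field of degree at most $D$, then $\hh_f(a)\geq\varepsilon(h(f)+1)$.
\end{lemma}

\begin{proof}
Suppose that $\hh_{f_i}(a_i)/(h(f_i)+1)\to0$ for a sequence of such pairs. By \eqref{eq:comparison} and the Northcott property, $H_i:=h(f_i)\to\infty$. We use Section~\ref{sec:limit} with $\E=\Q$, and with $\mathbb{L}_i$ the field of definition of $(f_i,a_i)$. This gives $f=z^d+c_2z^{d-2}+\cdots+c_d\in\Omega[z]$ and pairwise distinct points $z_n=f^n(a)\in\Omega$.

Let $\ell$ be one of the finitely many functions $\ell_v\circ\sigma_j$, and put $\rho=\max_s\ell^+(c_s)/s$. By \eqref{eq:height}, we have $\rho>0$ for at least one $\ell$. By \eqref{eq:comparison}, $\ell(z_n)\leq DC_d$ for all $n$. As $\ell(z)>\rho$ implies $\ell(f(z))=d\,\ell(z)$, we must have $\ell(z_n)\leq\rho$ for all $n$.

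We claim that for each $n$ there is a root $\beta$ of $f\circ f$ with
\begin{equation}\label{eq:close}
\ell(z_n-\beta)\leq-\rho/(d-1).
\end{equation}
This is clear if $\rho=0$. Assume $\rho>0$, and let $u\in\Omega$ satisfy $\ell(u)\leq\rho$. The roots of $f-u$ have sum zero, and the maximum of $\ell$ on them is $\rho$. For any $z\in\Omega$, some root $\beta$ therefore satisfies $\ell(z-\beta)\geq\rho$. Indeed, otherwise summing would give $\ell(z)=\ell(dz)<\rho$, and then $\ell<\rho$ on all the roots. Thus
\[\ell(f(z)-u)\geq\rho+(d-1)\min_{f(\beta)=u}\ell(z-\beta).\]
With $(z,u)=(z_{n+1},0)$, this provides a root $\beta_1$ of $f$ such that $\ell(z_{n+1}-\beta_1)\leq0$. With $(z,u)=(z_n,\beta_1)$, it gives \eqref{eq:close}.

There are two indices $n\neq n'$ for which the same root $\beta$ works, for every $\ell$. Then $\ell(z_n-z_{n'})\leq-\rho/(d-1)$ for every $\ell$, which contradicts \eqref{eq:product}.
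\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:uniform}]
We may assume that $S$ contains the prime factors of $d$. Take $r$ and $C$ from Theorem~\ref{tm:large} with $\lambda=1$.

(1) Put $x=f^{m-r-1}(a)$ and $y=g^{n-r-1}(b)$. By Lemma~\ref{lm:lang} and \eqref{eq:comparison},
\[h(x)+h(y)\geq(\varepsilon d^{N-r-1}-C_d)\,(h(f)+h(g)+2).\]
If $N$ is large enough, Theorem~\ref{tm:large} applies with $L(z)=z$. It gives $g(z+c')=f(z)$ and $g^{n-1}(b)=f^{m-1}(a)+c'$. Both polynomials are centered, so $c'=0$.

(2) Let $\omega_f,\omega_g$ be the barycenters of the roots of $f,g$. The sequences $x_m=f^m(a)-\omega_f$ and $y_n=g^n(b)-\omega_g$ are orbits of centered conjugates $\tilde f,\tilde g$. We must count the pairs $(m,n)$ with $y_n=x_m+c$, where $c=\omega_f-\omega_g$. Each $m$, and each $n$, occurs in at most one pair.

Define the size of a pair as $\max(\hh_{\tilde f}(x_m),\hh_{\tilde g}(y_n))$, and let $\theta$ be the least size. By Lemma~\ref{lm:lang} and \eqref{eq:comparison},
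\[h(\tilde f)+h(\tilde g)+h(c)+1\leq A\theta\]
for some $A=A(d,D,S)$. For an integer $s\geq0$, at most $2(s+1)$ pairs have size at most $d^s\theta$. At most $2(N+1)$ pairs have $\min(m,n)\leq N$. So if there are more than $M:=2(s+N+2)$ pairs, one of them has $m,n>N$ and size greater than $d^s\theta$.

Choose $s=s(d,D,S)$ so large that Theorem~\ref{tm:large} then applies to $(x_{m-r-1},y_{n-r-1})$ with $L(z)=z+c$. We get $\tilde g(z+c')=\tilde f(z)+c$ and $y_{n-1}=x_{m-1}+c'$. As before $c'=0$, and part (1) gives $\tilde f=\tilde g$. Hence $c=0$ and $f=g$.
\end{proof}

\subsection{From collisions of large height to parameters}
In a one-parameter family, formula \eqref{eq:CS} replaces Lemma~\ref{lm:lang}.

\begin{proof}[Proof of the Main Theorem]
Replace $f,g$ by iterates of the same degree $d$, and replace $a,b$ by each of finitely many points of their orbits. It thus suffices to treat the case $\deg f=\deg g=d$. We write $x_m=f^m(a)$ and $y_n=g^n(b)$.

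\smallskip
(1) Conjugating by constant homotheties, we may assume that $f,g$ are monic and that the collision equation is $y_n=\lambda x_m$, with $\lambda\in\Qb^*$. After enlarging $D$ and $S$, for each parameter $t$ under consideration, the numbers $\lambda$, $a(t)$, $b(t)$ and the coefficients of $f_t,g_t$ are $S$-integers in a field of degree at most $D$.

Let $\omega_f,\omega_g\in\Qb[\Lambda]$ be the barycenters of the roots of $f,g$. Let $\mathcal{L}$ be the finite set consisting of $z\mapsto\lambda z$ and, if $\lambda$ is a root of unity, of the maps $z\mapsto\lambda^j(z-\omega_f)+\omega_g$. Discarding finitely many parameters, we may assume that any relation $g\circ L'=L\circ f$ with $L,L'\in\mathcal{L}$ which holds at $t$ holds identically.

By the Northcott property, we may also assume that $h_\Lambda(t)$ is as large as we wish. The heights of $f_t$, $g_t$ and $L_t$, for $L\in\mathcal{L}$, are $O(h_\Lambda(t))$. By \eqref{eq:CS} and \eqref{eq:comparison}, there is a constant $A$, independent of $t$ and $m$, such that
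\begin{equation}\label{eq:growth}
(A^{-1}d^m-A)\,h_\Lambda(t)\leq h(x_m(t))\leq Ad^m\,h_\Lambda(t),
\end{equation}
and the same bounds hold for $y_m(t)$.

Let $t$ be a collision parameter. Choose $m,n\geq0$ and $L\in\mathcal{L}$ such that $y_n-L(x_m)$ is a nonzero function vanishing at $t$, with $m$ minimal. By \eqref{eq:growth}, there is an integer $n_0$ independent of $t$ such that, if $\min(m,n)\geq n_0$, then Theorem~\ref{tm:large} applies to $f_t,g_t,L_t$ and the points $x_{m-r-1}(t)$, $y_{n-r-1}(t)$.

Suppose that this is the case. Comparing the terms of degree $d-1$ in the resulting identity shows that the new linear polynomial sends $\omega_f(t)$ to $\omega_g(t)$. It is therefore the value at $t$ of some $L'\in\mathcal{L}$, and $g\circ L'=L\circ f$ holds identically. The function $y_{n-1}-L'(x_{m-1})$ vanishes at $t$. It is nonzero, since otherwise
\[y_n=g(L'(x_{m-1}))=L(x_m).\]
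This contradicts the minimality of $m$.

Hence $\min(m,n)<n_0$. The equation $y_n(t)=L_t(x_m(t))$ and \eqref{eq:growth} now bound $\max(m,n)$ independently of $t$. So $t$ is a zero of one of finitely many nonzero functions.

\smallskip
(2) The hypothesis forces $f$ and $g$ to be monic. Choose $S$ so that all the coefficients of $f,g,a,b$ are $S$-integers. We show that, after enlarging $S$, every nonzero polynomial $x_m-y_n\in\Qb[t]$ has an $S$-unit as its leading coefficient. All collision parameters are then $S$-integral, and (1) applies.

For large indices, $\deg x_{m+1}=d\deg x_m>0$ and $\deg y_{n+1}=d\deg y_n>0$. So, apart from finitely many pairs $(m,n)$, either the leading coefficient of $x_m-y_n$ is $\pm1$, or $\deg x_m=\deg y_n$ and $m-n$ has one fixed value. In the second case we shift the indices so that $m=n$.

Put $\tilde x_n=x_n-\omega_f$, $\tilde y_n=y_n-\omega_g$ and $\Delta_n=\tilde x_n-\tilde y_n$. As $(\tilde x_n)$ and $(\tilde y_n)$ are orbits of centered polynomials,
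\[\Delta_{n+1}=\Delta_n\sum_{j=0}^{d-1}\tilde x_n^{\,j}\,\tilde y_n^{\,d-1-j}+R_n,\qquad\deg R_n\leq(d-2)\deg x_n+O(1).\]
For large $n$, the sum has degree $(d-1)\deg x_n$ and leading coefficient $d$. If $\Delta_n\neq0$ for some large $n$, the first term therefore dominates from that index on. In that case $\deg\Delta_n\to\infty$, and the leading coefficient of $x_n-y_n$ is eventually $\gamma d^n$ for a fixed $\gamma\in\Qb^*$. Otherwise $x_n-y_n=\omega_f-\omega_g$ for all large $n$. In both cases it is enough to add finitely many primes to $S$.
\end{proof}

\begin{thebibliography}{DGKNTY}

\bibitem[AMZ]{AMZ} F.~Amoroso, D.~Masser and U.~Zannier, \emph{Bounded height in pencils of finitely generated subgroups}, Duke Math. J. \textbf{166} (2017).

\bibitem[BMS]{BMS} J.~P. Bell, Y.~Matsuzawa and M.~Satriano, \emph{On dynamical cancellation}, Int. Math. Res. Not. (2023).

\bibitem[BG]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

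\bibitem[CS]{CS} G.~S. Call and J.~H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem[CZ]{CZ} P.~Corvaja and U.~Zannier, \emph{A subspace theorem approach to integral points on curves}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002).

\bibitem[DGKNTY]{DGKNTY} L.~DeMarco, D.~Ghioca, H.~Krieger, K.~D. Nguyen, T.~J. Tucker and H.~Ye, \emph{Bounded height in families of dynamical systems}, Int. Math. Res. Not. (2019); arXiv:1703.05365.

\bibitem[GS]{GS} D.~Ghioca and N.~Shadgar, \emph{Collision of orbits for families of polynomials defined over number fields}, arXiv:2607.26044.

\bibitem[GTZ]{GTZ} D.~Ghioca, T.~J. Tucker and M.~E. Zieve, \emph{Intersections of polynomial orbits, and a dynamical Mordell--Lang conjecture}, Invent. Math. \textbf{171} (2008).

\bibitem[In]{Ingram} P.~Ingram, \emph{Lower bounds on the canonical height associated to the morphism $\phi(z)=z^d+c$}, Monatsh. Math. \textbf{157} (2009).

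\bibitem[Le]{Levin} A.~Levin, \emph{Integral points of bounded degree on affine curves}, Compos. Math. \textbf{152} (2016).

\bibitem[Lo]{Looper} N.~Looper, \emph{A lower bound on the canonical height for polynomials}, Math. Ann. \textbf{373} (2019).

\bibitem[RR]{RR} A.~Robinson and P.~Roquette, \emph{On the finiteness theorem of Siegel and Mahler concerning Diophantine equations}, J. Number Theory \textbf{7} (1975).

\bibitem[RV]{RV} M.~Ru and P.~Vojta, \emph{Schmidt's subspace theorem with moving targets}, Invent. Math. \textbf{127} (1997).

\bibitem[Xi]{Xie} J.~Xie, \emph{The dynamical Mordell--Lang conjecture for polynomial endomorphisms of the affine plane}, Ast\'erisque \textbf{394} (2017).

\end{thebibliography}
\end{document}
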